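\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\q}{\mathrm{Q}}
\newcommand{\gFS}{g^c_{\mathrm{FS}}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\aut}{\mathfrak{aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
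\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Symmetries of the HK/QK correspondence and the $c$-map via circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Cort\'es, Saha and Thung on the
symmetries of the HK/QK correspondence and of the one-loop deformed $c$-map. In
both cases we pull the quaternionic K\"ahler metric back to a space of one more
dimension, where its invariance can be read off. For the HK/QK correspondence,
the central extension which acts is then the algebra of connection-preserving
lifts. For the $c$-map, we obtain the pullback directly from the formula defining
the metric, without hyper-K\"ahler geometry, twists, moment maps or Hodge theory.
Automorphisms of the special K\"ahler cone act on it by their differentials. It
follows that the infinitesimal automorphisms of a projective special K\"ahler
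manifold embed, as a Lie algebra, into the Killing fields of its deformed $c$-map
space, and that, up to a covering, the cohomogeneity grows by at most one. An
example shows that the covering is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity $c$-map, whose metric was written down by Ferrara and Sabharwal
\cite{FS}, attaches a quaternionic K\"ahler manifold $\bar N$ of dimension $4n+4$
to a projective special K\"ahler (PSK) manifold $\bar M$ of dimension $2n$.
Quantum corrections place this metric in a family $\gFS$, its one-loop
deformation \cite{RSV}. The whole family is also an instance of the HK/QK
correspondence \cite{Hay,ACM}, which turns a hyper-K\"ahler manifold with a
rotating symmetry into a quaternionic K\"ahler manifold. Here the correspondence
is applied to the rigid $c$-map structure on $T^*M$, where $M$ is the conical
affine special K\"ahler (CASK) manifold over $\bar M$ \cite{ACDM,MS}.

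Cort\'es, Saha and Thung \cite{CST} proved that both constructions carry
symmetries along. A Lie algebra of symmetries of the hyper-K\"ahler data has a
central extension which acts faithfully by Killing fields on the quaternionic
K\"ahler side \cite[Prop.~3.7, Thm.~3.8]{CST}. For the $c$-map, there is an
injective linear map from the infinitesimal automorphisms of $\bar M$ to the
Killing fields of $\gFS$ which commute with a distinguished one
\cite[Thm.~3.15]{CST}. This yields bounds on the number of symmetries and on the
cohomogeneity of $\bar N$ \cite[Thm.~3.16, Cor.~3.18]{CST}, known before for
$c=0$ \cite{CDJL}. Their proof lifts a vector field from $M$ to $T^*M$, shows
that the lift is Hamiltonian, and corrects it by solving a differential equation.
Lie derivatives and brackets are then computed in Swann's twist formalism
\cite{Swa}.

The case of the $c$-map has since been revisited. Cort\'es, R\"oser and Thung
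\cite{CRT} observed that the moment map on $T^*M$ can be chosen equivariant, and
Cort\'es, Gil-Garc\'ia and Thung \cite{CGT} lifted the group action to the circle
bundle over $T^*M$ used in the twist. Closest to the present paper is the work of
Mantegazza and Saha \cite{MaSa}. They gave a manifestly natural description of
the deformed $c$-map, and were the first to lift arbitrary automorphisms. Their
description combines the correspondence between PSK manifolds and variations of
Hodge structure, the rigid $c$-map, the twist realization of the $c$-map
\cite{MS}, and a lemma identifying certain twists with finite quotients. All of
these arguments reach $\gFS$ through the theorem \cite[Thm.~5]{ACDM} that it is
the image of the rigid $c$-map under the HK/QK correspondence.

We show that this detour can be avoided. After collecting the definitions in
Section~\ref{sec:prelim}, we prove the results in Section~\ref{sec:symm}. The
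theorem on the HK/QK correspondence follows from Cartan's formula. The theorem on
the $c$-map is proved independently of it. One substitution and a few lines of
linear algebra turn the definition of $\gFS$ into the formula \eqref{eq:main},
which lives on a circle bundle over $\bar N$ and involves only the CASK structure
of $M$. Every automorphism of $M$ visibly preserves it. We do not even use that
$\gFS$ is quaternionic K\"ahler.

The ingredients have precedents. The algebra of connection-preserving lifts is
the Kostant--Souriau extension \cite{Kos}, and the same lift defines the twist
\cite{Swa}. Our substitution is suggested by the gluing rule of \cite{CDS}; the
underlying shift of the axion is familiar in physics \cite{APP}.
Lemma~\ref{lem:flip} is a form of the known passage from Griffiths to Weil flags
\cite[\S5.1]{CHM} (see also \cite[Lem.~3]{ACDM}), of which we include a short
proof. Our contribution is the observation that these suffice.

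In Section~\ref{sec:ex} we write out the action for complex hyperbolic space. We
also show that the bounds on dimension and cohomogeneity need a hypothesis which
is tacit in \cite{CST} and explicit in \cite{CGT}: that the Heisenberg group acts
globally. This always holds on a covering. The study of particular isometry
groups in \cite[\S4]{CST} rests on separate curvature computations, and we do not
revisit it.

\section{Preliminaries}\label{sec:prelim}

This section contains only the definitions of the metrics and of their
symmetries. The manifolds $N$ and $M$ below are connected, and pullbacks along
bundle projections are often left implicit.

\subsection{The HK/QK correspondence}\label{sec:prelimHK}

Let $(N,g_N,I_1,I_2,I_3)$ be a pseudo-hyper-K\"ahler manifold with K\"ahler forms
$\omega_i$. Let $Z$ be a Killing field and $f_Z$ a function such that
\[
 \iota_Z\omega_1=-\d f_Z,\qquad L_Z\omega_2=\omega_3,\qquad L_Z\omega_3=-\omega_2 .
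\]
With $\alpha_0=\iota_Zg_N$ and $\alpha_i=\iota_Z\omega_i$, put
\[
 \omega_\h=\omega_1+\d\alpha_0,\qquad f_\h=f_Z+g_N(Z,Z),\qquad
 g_\h=\frac{1}{f_Z}g_N+\frac{1}{f_Z^2}\sum_{i=0}^3\alpha_i^2 ,
\]
where $f_Z$ and $f_\h$ are assumed to have no zeros. Cartan's formula gives
$\iota_Z\omega_\h=-\d f_\h$.

Let $\pi:P\to N$ be a principal circle bundle with generator $X_P$ and a
connection $\eta$ with $\d\eta=\omega_\h$. We denote horizontal lifts by a tilde.
One assumes that $Z_P=\tilde Z+f_\h X_P$ generates a free and proper action, and
forms the quotient $q:P\to\bar N$. The distribution $\ker\eta$ is transverse to
the fibers of both $\pi$ and $q$, so it transfers $Z$-invariant tensors from $N$
to $\bar N$. This is called twisting. The HK/QK correspondence
\cite{Hay,ACM,ACDM}, in the formulation of \cite{MS}, equips $\bar N$ with the
twist $g_\q$ of $g_\h$. This is a possibly indefinite quaternionic K\"ahler
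metric, whose quaternionic structure is the twist of $\Span\{I_1,I_2,I_3\}$.
Since $U-f_\h^{-1}\eta(U)Z_P\in\ker\eta$ for all $U\in TP$, the definition of
$g_\q$ reads
\begin{equation}\label{eq:gQ}
 (q^*g_\q)(U,U)=g_\h(U',U'),\qquad U'=\pi_*U-f_\h^{-1}\eta(U)Z .
\end{equation}
We set $Z_{\bar N}=q_*X_P$.

\begin{mydef}
We write $\aut(N,f_Z)$ for the Lie algebra of $\omega_1$-Hamiltonian vector
fields which preserve $g_N$, $I_1$, $I_2$, $I_3$ and $f_Z$. We write
$\aut(\bar N,Z_{\bar N})$ for the centralizer of $Z_{\bar N}$ in the Killing
algebra of $\bar N$.
\end{mydef}

\subsection{Special K\"ahler manifolds and the deformed \texorpdfstring{$c$}{c}-map}

\subsubsection{Conical and projective structures}

\begin{mydef}
A \emph{CASK manifold} is a pseudo-K\"ahler manifold $(M,g,J)$ of complex
dimension $n+1$, with K\"ahler form $\omega=g(J\cdot,\cdot)$, together with a
flat torsion-free connection $\nabla$ and a vector field $\xi$ such that
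\[
 \nabla\omega=0,\qquad \d_\nabla J=0,\qquad \nabla\xi=\nabla^{\mathrm{LC}}\xi=\id .
\]
We require that $\xi$ and $J\xi$ generate a principal $\C^*$-action, and that $g$
is negative definite on $\mc D=\Span\{\xi,J\xi\}$ and positive definite on
$\mc D^\perp$.
\end{mydef}

Write $g=g^+-g^-$, where $g^+$ and $g^-$ are positive semi-definite with kernels
$\mc D$ and $\mc D^\perp$, respectively. The associated \emph{PSK manifold} is
$\bar M=M/\C^*$. Its metric $g_{\bar M}$ pulls back to $g^+$ on the circle bundle
\[
 S=\{g(\xi,\xi)=-1\}\subset M .
\]

\begin{mydef}
The group $\Aut(M)$ and the Lie algebra $\aut(M)$ consist of the diffeomorphisms
and vector fields which preserve $g$, $J$, $\nabla$ and $\xi$. These descend to
$\bar M$, where their images form $\Aut(\bar M)$ and $\aut(\bar M)$.
\end{mydef}

The $c$-map is defined in special coordinates (see \cite{ACD} and
\cite[\S1.2, \S3.3]{CDS}). The manifold $M$ is covered by $\C^*$-invariant
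holomorphic charts $z=(z^0,\dots,z^n)$ with $z^0\neq0$, in which $\xi$ is the
position field. Each chart carries a holomorphic function $F$, homogeneous of
degree two, with derivatives $F_I$ and $\tau=(F_{IJ})$, such that $x^I=\Re z^I$
and $y_I=\Re F_I$ are local $\nabla$-affine coordinates and, with $B=\Im\tau$,
\begin{equation}\label{eq:special}
 g=-\sum B_{IJ}\,\d z^I\d\bar z^J,\qquad \omega=\sum\d x^I\wedge\d y_I .
\end{equation}
(The metric on $M$ used in \cite{CDS} is $-2g$. This normalization has no effect
on $g_{\bar M}$ or on the metric below.) If one chart covers $M$, then $\bar M$
is called a \emph{PSK domain}.

\subsubsection{The one-loop deformed metric}

We follow \cite[\S3]{CDS}. In a special chart, put $X=z/z^0$ and
$\mc K=-\log(2X^{\top}B\bar X)$, and define real symmetric matrices $\mc R$ and
$\mc I$, the latter invertible, by
\[
 \mc N=\mc R+i\mc I=\bar\tau+2i\,\frac{Bz\,z^\top B}{z^\top Bz}.
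\]
For $\zeta,\tilde\zeta\in\R^{n+1}$, let
\[
 H(\zeta,\tilde\zeta)=\zeta^\top\mc I\zeta
 +(\tilde\zeta+\mc R\zeta)^\top\mc I^{-1}(\tilde\zeta+\mc R\zeta).
\]
Fix $c\geq0$ and let $T=\R/2\pi c\Z$, so that $T=\R$ if $c=0$. The $c$-map space
$\bar N$ is a bundle over $\bar M$, which over each chart is the product with
$\R_{>0}\times T\times\R^{2n+2}\ni(\rho,\tilde\phi,\zeta,\tilde\zeta)$. These
products are glued by requiring that
\begin{equation}\label{eq:glue}
 \rho,\qquad \tilde\phi+2c\arg z^0,\qquad
 \sum\big(\tilde\zeta_I\,\d x^I+\zeta^I\d y_I\big)
\end{equation}
be independent of the chart. With $\d^c\mc K=-\d\mc K\circ J$, the one-loop
deformed Ferrara--Sabharwal metric is
\begin{equation}\label{eq:FS}
\begin{aligned}
 \gFS={}&\frac{\rho+c}{\rho}g_{\bar M}+\frac{\rho+2c}{4\rho^2(\rho+c)}\d\rho^2\\
 &+\frac{\rho+c}{4\rho^2(\rho+2c)}
 \Big(\d\tilde\phi+\sum(\zeta^I\d\tilde\zeta_I-\tilde\zeta_I\d\zeta^I)+c\,\d^c\mc K\Big)^2\\
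 &+\frac1{2\rho}H(\d\zeta,\d\tilde\zeta)
 +\frac{2c}{\rho^2}e^{\mc K}\Big|\sum\big(X^I\d\tilde\zeta_I+F_I(X)\d\zeta^I\big)\Big|^2 .
\end{aligned}
\end{equation}
Here we set $Z_{\bar N}=\partial/\partial\tilde\phi$. Under the identification of
\cite{ACDM}, this is a constant multiple of the field of the same name in
Section~\ref{sec:prelimHK}.

\section{Lifting symmetries along the HK/QK correspondence and the
\texorpdfstring{$c$}{c}-map}\label{sec:symm}

Both proofs use the following elementary fact.

\begin{lem}\label{lem:descent}
Let $q:E\to\bar N$ be a surjective submersion with connected fibers, and $\gamma$
a pseudo-Riemannian metric on $\bar N$. A diffeomorphism of $E$ preserving
$q^*\gamma$ descends to an isometry, and a vector field preserving $q^*\gamma$
descends to a Killing field.
\end{lem}
\begin{proof}
It preserves the kernel of $q^*\gamma$, whose leaves are the fibers of $q$, and
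therefore descends. The result preserves $\gamma$ because $q^*$ is injective.
\end{proof}

\subsection{Symmetries of the hyper-K\"ahler data}

\begin{thm}\label{thm:HKQK}
Let $\mf g\subset\aut(N,f_Z)$ be a subalgebra, and let $\hat{\mf g}$ be the Lie
algebra of vector fields on $P$ which preserve $\eta$ and project to an element
of $\mf g$. Then $\hat{\mf g}$ is a central extension of $\mf g$ by $\R X_P$, and
$q_*$ is an injective homomorphism $\hat{\mf g}\to\aut(\bar N,Z_{\bar N})$. Its
image preserves the quaternionic structure.
\end{thm}
\begin{proof}
A field $Y\in\mf g$ preserves $\omega_1$ and $f_Z$, hence $Z$, and therefore also
$\alpha_i$, $f_\h$ and $g_\h$. Its lifts to $P$ are the fields $V=\tilde Y+hX_P$,
and
\[
 L_V\eta=\iota_Y\omega_\h+\d h .
\]
So $V\in\hat{\mf g}$ if and only if $h$ is a function on $N$ with
$\iota_Y\omega_\h=-\d h$, in which case $[V,X_P]=0$. If
$\iota_Y\omega_1=-\d\mu$, then $h=\mu+\alpha_0(Y)$ is such a function, and any
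two differ by a constant. This proves the first claim.

Every $V\in\hat{\mf g}$ preserves all the ingredients of \eqref{eq:gQ}. By
Lemma~\ref{lem:descent} it descends to a Killing field, which commutes with
$q_*X_P$. This field preserves the quaternionic structure, since $V$ preserves
$\ker\eta$ and $Y$ preserves the $I_i$.

Finally, suppose that $q_*V=0$, so that $V=uZ_P$ for a function $u$. As
$L_{Z_P}\eta=0$, we have $0=L_V\eta=f_\h\,\d u$. Thus $u$ is constant, $Y=uZ$,
and $0=L_Y\omega_2=u\omega_3$. Hence $V=0$.
\end{proof}

\begin{rem}
The explicit formulas of \cite[Prop.~3.7, Thm.~3.8]{CST} follow. Subtracting
$hf_\h^{-1}Z_P$ from $V$ shows that $q_*V$ is the twist of $Y-hf_\h^{-1}Z$. Let
$V_j=\tilde Y_j+h_jX_P\in\hat{\mf g}$ lift a basis of $\mf g$ with structure
constants $c^l_{jk}$. Then $\eta([V_j,V_k])=V_j(h_k)=\omega_\h(Y_j,Y_k)$, so
\[
 [V_j,V_k]=\sum_lc_{jk}^lV_l+A_{jk}X_P,\qquad
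 A_{jk}=\omega_\h(Y_j,Y_k)-\sum_lc^l_{jk}h_l .
\]
The $A_{jk}$ are constant because the kernel of $\hat{\mf g}\to\mf g$ is
$\R X_P$.
\end{rem}

\subsection{Symmetries of the \texorpdfstring{$c$}{c}-map}

We define the \emph{components} of a vector $v\in TM$ in a special chart to be
$\zeta^I=\d x^I(v)$ and $\tilde\zeta_I=-\d y_I(v)$. By \eqref{eq:special},
\begin{equation}\label{eq:comp}
 \omega(v,\cdot)=\sum\big(\tilde\zeta_I\,\d x^I+\zeta^I\d y_I\big).
\end{equation}

\begin{lem}\label{lem:flip}
If $v\in TM|_S$ has components $(\zeta,\tilde\zeta)$, then
\[
 2e^{\mc K}\Big|\sum\big(X^I\tilde\zeta_I+F_I(X)\zeta^I\big)\Big|^2=g^-(v,v),
 \qquad H(\zeta,\tilde\zeta)=g^+(v,v)+g^-(v,v).
\]
\end{lem}
\begin{proof}
On $S$ we have $z^\top B\bar z=1$, so $2e^{\mc K}=|z^0|^2$ and the first
expression equals $|\sum(z^I\tilde\zeta_I+F_I(z)\zeta^I)|^2$. By \eqref{eq:comp}
and homogeneity, this sum is $\omega(v,\xi)-i\omega(v,J\xi)$. Its squared modulus
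is $g(v,J\xi)^2+g(v,\xi)^2=g^-(v,v)$.

Next, split $\d z(v)=\lambda z+u$ along $\mc D\oplus\mc D^\perp$, so that
$z^\top B\bar u=0$. The definition of $\mc N$ gives $\mc Nz=\tau z$ and
$\mc N\bar u=\bar\tau\bar u$. With $\sigma=\lambda z+\bar u$ we therefore have
\[
 \zeta=\Re\sigma,\qquad
 \tilde\zeta=-\Re\big(\tau(\lambda z+u)\big)=-\Re(\mc N\sigma),\qquad
 \tilde\zeta+\mc R\zeta=\mc I\Im\sigma .
\]
Hence $H(\zeta,\tilde\zeta)=\bar\sigma^\top\mc I\sigma$, which is the imaginary
part of
\[
 \bar\sigma^\top\mc N\sigma
 =|\lambda|^2\,\bar z^\top\tau z+u^\top\bar\tau\bar u+2\Re(\lambda\,u^\top\tau z).
\]
This imaginary part is $|\lambda|^2-u^\top B\bar u=g^-(v,v)+g^+(v,v)$.
\end{proof}

Now consider the manifold
\[
 E=TM|_S\times\R_{>0}\times T\ \ni\ (v,\rho,t).
\]
If $v$ has base point $z$ and components $(\zeta,\tilde\zeta)$, we put
\[
 q(v,\rho,t)=\big([z],\ \rho,\ \tilde\phi=t-2c\arg z^0,\ \zeta,\ \tilde\zeta\big)\in\bar N .
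\]
The three quantities \eqref{eq:glue} become $\rho$, $t$ and $\omega(v,\cdot)$, so
$q:E\to\bar N$ is globally defined. It is a circle bundle, with fiber coordinate
$\arg z^0$, and it maps $\partial/\partial t$ to $Z_{\bar N}$. Let $\nabla v$ be
the $TM$-valued one-form on $E$ which sends the velocity of a curve
$(v(s),\rho(s),t(s))$ to the covariant derivative of $v(s)$.

\begin{prop}\label{prop:main}
With $\theta=\d t-\omega(v,\nabla v)+2c\,\iota_\xi\omega$, we have
\begin{equation}\label{eq:main}
\begin{aligned}
 q^*\gFS={}&\frac{\rho+c}{\rho}g_{\bar M}+\frac{\rho+2c}{4\rho^2(\rho+c)}\d\rho^2
 +\frac{\rho+c}{4\rho^2(\rho+2c)}\theta^2\\
 &+\frac{1}{2\rho}g^+(\nabla v,\nabla v)+\frac{\rho+2c}{2\rho^2}g^-(\nabla v,\nabla v).
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Since $\d x^I$ and $\d y_I$ are parallel, $\nabla v$ has components
$(\d\zeta,\d\tilde\zeta)$. Lemma~\ref{lem:flip} thus turns the last line of
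\eqref{eq:FS} into the last line of \eqref{eq:main}, and \eqref{eq:comp} gives
$\sum(\zeta^I\d\tilde\zeta_I-\tilde\zeta_I\d\zeta^I)=-\omega(v,\nabla v)$. On $M$
we have $\mc K=\log|z^0|^2-\log(-2g(\xi,\xi))$ and
$\d(g(\xi,\xi))=2g(\xi,\cdot)$. Along $S$ this yields
$\d^c\mc K=2\,\d\arg z^0+2\iota_\xi\omega$, so
$\d\tilde\phi+c\,\d^c\mc K=\d t+2c\,\iota_\xi\omega$.
\end{proof}

The right-hand side of \eqref{eq:main} does not refer to a chart. In passing,
this reproves that the local metrics \eqref{eq:FS} fit together
\cite[Thm.~12]{CDS}. It also gives the main theorem.

\begin{thm}\label{thm:cmap}
Let $\bar M$ be any PSK manifold and $c\geq0$. There are homomorphisms
\[
 \Aut(M)\to\Isom(\bar N,\gFS),\qquad \aut(M)\to\aut(\bar N,Z_{\bar N})
\]
which cover the actions on $\bar M$. In particular, there is an injective linear
map $\aut(\bar M)\to\aut(\bar N,Z_{\bar N})$ which sends each vector field to a
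lift of itself. Complete vector fields have complete lifts.
\end{thm}
\begin{proof}
Let $\psi\in\Aut(M)$ act on $E$ by
\[
 (v,\rho,t)\longmapsto(\psi_*v,\rho,t).
\]
This action preserves $\partial/\partial t$. It also preserves \eqref{eq:main},
which is built from $\rho$, $t$, $v$ and the data $g$, $J$, $\nabla$, $\xi$. The
same holds for the local flows of elements of $\aut(M)$, so
Lemma~\ref{lem:descent} gives both homomorphisms.

Compose the second with a linear right inverse of the surjection
$\aut(M)\to\aut(\bar M)$. The resulting map is injective, because projecting to
$\bar M$ recovers the original field. Finally, an element of $\aut(M)$ is
$\C^*$-invariant, so it is complete if its projection to $\bar M$ is. Its flow
then lies in $\Aut(M)$ and acts on $\bar N$.
\end{proof}

The isometries along the fibers are equally visible in \eqref{eq:main}. They are
globally defined when $\nabla$ has trivial holonomy. The special charts exhibit
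$(TM,\nabla)$ as the pullback of a flat bundle on $\bar M$, so this holds for all
PSK domains and for all simply connected PSK manifolds.

\begin{cor}\label{cor:bounds}
Suppose that $\nabla$ has trivial holonomy. Let $m=\dim\aut(\bar M)$, and let $k$
be the cohomogeneity of the action of $\Aut(\bar M)$.
\begin{enumerate}[\upshape(i)]
\item The Killing algebra of $(\bar N,\gFS)$ has dimension at least $m+2n+3$, and
at least $m+2n+4$ if $c=0$. The same bounds hold for the isometry group if the
fields in $\aut(\bar M)$ are complete, for instance if $\bar M$ is complete.
\item The cohomogeneity of $(\bar N,\gFS)$ is at most $k+1$, and at most $k$ if
$c=0$.
\end{enumerate}
For an arbitrary PSK manifold, these statements hold on a covering of $\bar N$.
\end{cor}
\begin{proof}
For a parallel vector field $a$ on $M$ and $b\in\R$, the map
\[
 (v,\rho,t)\longmapsto\big(v+a,\ \rho,\ t+b+\omega(a,v)\big)
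\]
preserves $\nabla v$ and $\theta$, hence \eqref{eq:main}. By
Lemma~\ref{lem:descent}, these maps define an isometric action of $\Heis_{2n+3}$,
whose orbits are the $(2n+3)$-dimensional fibers of
$\bar N\to\bar M\times\R_{>0}$. If $c=0$, the maps
$(v,\rho,t)\mapsto(e^sv,e^{2s}\rho,e^{2s}t)$ preserve \eqref{eq:main} as well.
The orbits of the enlarged group are the $(2n+4)$-dimensional fibers of
$\bar N\to\bar M$.

The generators of these actions project to zero on $\bar M$, so they are
independent of the lifts in Theorem~\ref{thm:cmap}. This proves (i). If $O$ is an
orbit of $\Aut(\bar M)$, then by the same theorem the preimage of
$O\times\{\rho\}$ lies in a single orbit of the isometry group. For $c=0$, so
does the preimage of $O$. This proves (ii).

In general, pull $M$ back to the universal covering of $\bar M$, which replaces
$\bar N$ by a covering. Infinitesimal automorphisms lift, and complete ones stay
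complete, so $m$ does not decrease and $k$ does not increase.
\end{proof}

\begin{rem}
For a PSK domain one may let $\tilde\phi$ range over $\R$ also when $c>0$. This
is a covering of our $\bar N$. Killing fields lift to it together with their
brackets and completeness, so the infinitesimal part of Theorem~\ref{thm:cmap}
and all of Corollary~\ref{cor:bounds} hold there too. The proofs also apply to
$c<0$, with $\rho$ restricted to an interval on which \eqref{eq:FS} is a metric.
\end{rem}

This completes the proofs of the results of \cite{CST} described in the
introduction. A little more can be said at small cost.

\begin{prop}
Both homomorphisms in Theorem~\ref{thm:cmap} are injective, and the map
$\aut(\bar M)\to\aut(\bar N,Z_{\bar N})$ can be chosen to be a homomorphism of
Lie algebras.
\end{prop}
\begin{proof}
The map $S\to\bar N$, $p\mapsto q(\xi_p,1,0)$, is equivariant, also for local
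flows. Its value determines $[z]$ and $\Re(z,F_I)$. These determine $p$, because
$\Re(z,F_I)$ and $\Re(iz,iF_I)$ are the values of $(\d x,\d y)$ on $\xi$ and
$J\xi$, and so are linearly independent. Thus an element acting trivially on
$\bar N$ acts trivially on $S$, and hence on $M$.

It remains to split $\aut(M)\to\aut(\bar M)$. If $Y=a\xi+bJ\xi$ lies in the
kernel, then the function $a+ib$ is holomorphic, and $a=0$ because $Y$ preserves
$g(\xi,\xi)$. So the kernel is contained in $\R J\xi$, and we may assume that
$J\xi\in\aut(M)$. In the coordinates $(x,y)$ near a point, each $Y\in\aut(M)$ is
affine and commutes with the position field $\xi$. It is therefore linear, with
constant matrix $\nabla Y$, and $\nabla[Y,Y']=-[\nabla Y,\nabla Y']$.
Differentiating $\Re(iz,iF_I)$ shows that $\nabla(J\xi)=J$. As $J\xi$ is central,
$J$ commutes with every $\nabla Y$. Hence $Y\mapsto\tr(J\circ\nabla Y)$ vanishes
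on commutators, but not on $J\xi$. Its kernel is a subalgebra complementary to
$\R J\xi$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Complex hyperbolic space}

Take $F=\frac i2\big((z^0)^2-\sum_{j\geq1}(z^j)^2\big)$ on
$M=\{|z^0|^2>\sum_{j\geq1}|z^j|^2\}\subset\C^{n+1}$. Then $\nabla$ is the
standard connection, $\bar M=\C H^n$, and $U(n,1)\subset\Aut(M)$. We denote the
$c$-map space by $\bar N_n$. For $c=0$ it is the symmetric space
$SU(n+1,2)/S(U(n+1)\times U(2))$; see \cite{CDS}. Using $v\in\C^{n+1}$ in place
of its components, Theorem~\ref{thm:cmap} says that $A\in U(n,1)$ acts by the
isometry
\[
 (X,\rho,\tilde\phi,v)\longmapsto
 \Big(\frac{AX}{(AX)^0},\ \rho,\ \tilde\phi-2c\arg(AX)^0,\ Av\Big).
\]
An action of this kind was obtained in \cite{CRT} by integrating Killing fields.
Corollary~\ref{cor:bounds} shows that the cohomogeneity is at most one. For $c>0$
it is known to be exactly one \cite[\S4]{CST}.

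\subsection{A compact ball quotient}

Let $n=2$ and $c=0$ in the previous example, and let $\Gamma\subset SU(2,1)$ be a
torsion-free cocompact lattice. Then $M/\Gamma$ is a CASK manifold over the
compact PSK manifold $\C H^2/\Gamma$. By Proposition~\ref{prop:main}, its $c$-map
space is $\bar N_2/\Gamma$, where $\Gamma$ acts as above.

\begin{prop}
The Killing algebra of $\bar N_2/\Gamma$ has dimension four.
\end{prop}
\begin{proof}
It consists of the $\Gamma$-invariant elements of the Killing algebra
$\mf{su}(3,2)$ of $\bar N_2$. By Borel's density theorem \cite{Bor}, a vector in
a finite-dimensional representation of $SU(2,1)$ which is fixed by a lattice is
fixed by the whole group. So we must compute the centralizer of an embedded copy
of $\mf{su}(2,1)$ in $\mf{su}(3,2)$. A faithful five-dimensional representation
of $\mf{sl}(3,\C)$ is the sum of an irreducible three-dimensional one and two
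trivial ones. Its centralizer in $\mf{sl}(5,\C)$ has dimension $1+4-1=4$.
\end{proof}

Here $m+2n+3\geq7$. Moreover, the cohomogeneity of $\bar N_2/\Gamma$ is at least
$12-4=8$, whereas $k+1\leq5$. Thus neither part of Corollary~\ref{cor:bounds}
holds for all PSK manifolds without passing to a covering. Theorems
\ref{thm:HKQK} and \ref{thm:cmap} need no such proviso.

\end{document}
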